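# Lagrangian Surfaces in Every Homology Class: Knotted Representatives of Positive Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which homology classes of the symplectic knot surgery manifolds $E(n)_K$ contain a lagrangian surface of positive genus. The obvious numerical conditions are sufficient, and every class satisfying them contains infinitely many smoothly inequivalent lagrangian surfaces. In classes that are primitive modulo the fiber, these surfaces can be chosen topologically isotopic. A similar result holds for the Kähler surfaces $E(n)$, $n\ge4$.

## 1. Introduction and statement of the results

Let $(X,\omega)$ be a closed, simply connected symplectic 4-manifold. Lagrangian surfaces are understood to be closed, connected, oriented and embedded. Two surfaces are *equivalent* if a diffeomorphism of $X$ carries one onto the other, so inequivalent surfaces are nonisotopic. The class $A$ of a lagrangian surface $L$ satisfies
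$$\omega(A)=0,\qquad c_1(A)=0,\qquad A^2=2\,\mathrm{genus}(L)-2 .$$
We call a class *admissible* if $\omega(A)=c_1(A)=0$ and $A^2\ge0$. Only admissible classes can contain a lagrangian surface of positive genus. One would like to know which of them do, and in how many inequivalent ways.

The second question is part of the lagrangian knot problem of Eliashberg and Polterovich [EP]. Vidussi [V] found the first smoothly knotted examples. For the trefoil $K$, he showed that every positive multiple of a rim torus class $[R]$ in $E(2)_K$ contains infinitely many inequivalent lagrangian tori. Fintushel and Stern [FS2] obtained such families for every nontrivial fibered knot, in the zero class and in rim torus classes of fiber sums. Auckly [Au] and Etgü, McKinnon and Park [EMP] distinguished tori of this type by fundamental groups. For examples of higher genus see [PPV] and the introduction of [HI].

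These constructions all produce particular classes, and in general neither existence nor knotting can be expected. All lagrangian tori in a rational surface are isotopic [CD]. In a Kähler K3 surface, a lagrangian torus of Maslov class zero is homologically primitive [EV].

We answer both questions for all classes of $E(n)_K$. We use the symplectic forms given by knot surgery when the elliptic fiber $F$ is small compared with the base. They are defined in Section 4, where they are called *standard*. No rationality condition is imposed on them.

**Theorem 1.1.** *Let $n\ge2$, let $K$ be a nontrivial fibered knot, and give $E(n)_K$ a standard symplectic form. Then every admissible class $A$ is represented by infinitely many pairwise inequivalent lagrangian surfaces of genus $1+A^2/2$. If $A$ is primitive modulo $F$, these surfaces can be chosen to have simply connected complements and to be topologically isotopic.*

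For example, take $n=2$ and $[\omega]$ dual to a combination of a section and a fiber. Then the theorem applies to every vector of nonnegative square in the lattice $2H\oplus2(-E_8)$ of rank 20. Theorem 1.1 of [V] concerns one ray in this lattice.

The knot can be dispensed with when $n\geq 4$.

**Theorem 1.2.** *Let $n\ge4$, let $\pi:E(n)\to\mathbb P^1$ be a holomorphic elliptic fibration whose singular fibers have one node each, and let $\omega_0$ and $\rho$ be Kähler forms on $E(n)$ and $\mathbb P^1$. For all sufficiently large $\lambda$, the Kähler form $\omega_0+\lambda\pi^*\rho$ has the following property. The conclusions of Theorem 1.1 hold for every admissible class that is primitive or has positive square.*

Lagrangian spheres and forms with large fibers are not treated here. For $E(n)$ we also leave open the case $n=3$ and the nonprimitive classes of square zero. The case $A=0$ of Theorem 1.1 is due to [FS2], and we only quote it.

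We outline the proof. Every nonzero admissible class is represented by tubes lying over two curves in the base, joined where the curves cross. Following the idea of [V], we knot the result by running some tubes along arcs in the fiber surface of $K$. As in [V] and [FS3], we then study a closed manifold obtained by fiber summing along the surface. We do not compute its Seiberg–Witten polynomial. Instead we find a hypersurface $S^1\times G$ on which the canonical class is extremal. This shows that the extremal part of the polynomial has a factor controlled by the torsion of a tangle, in the sense of [KLW]. These factors become arbitrarily complicated.

## 2. Preliminaries

For a compact 4-manifold $M$ put $H(M)=H_2(M;\mathbb Z)/\text{torsion}$. Elements of group rings are pushed forward along inclusions without change of notation. The symbol $\doteq$ means equality up to a unit, and a bar denotes inversion in the group.

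For a free abelian group $H$ and $0\neq f\in\mathbb Z[H]$, set
$$\kappa(f)=\|f\|_1\cdot\max\ \mathrm{div}\big((v_1-v_0)\wedge(v_2-v_0)\big).$$
Here $\|f\|_1$ is the sum of the absolute values of the coefficients, the $v_i$ range over the support of $f$, and div is divisibility in $\Lambda^2H$, with $\mathrm{div}(0)=0$. This number is unchanged by units and does not decrease under injective homomorphisms of $H$.

If a closed oriented 4-manifold is split as $M=M_1\cup M_2$, duality gives
$$\ker\big(H_2(M_1;\mathbb Q)\to H_2(M;\mathbb Q)\big)\cong\mathrm{coker}\big(H^1(M;\mathbb Q)\to H^1(M_2;\mathbb Q)\big).\tag{1}$$

Let $E^\circ=E(1)\setminus\nu F$. It is simply connected, and every orientation-preserving diffeomorphism of its boundary extends over it [GS]. For a compact oriented 3-manifold $C$, let $V(C)$ be $S^1\times C$ with a copy of $E^\circ$ attached to each boundary 3-torus. We map $H_1(C)$ to $H(V(C))$ by taking the product with $S^1$.

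Suppose that $C$ is connected and that $P\subsetneq\partial C$ is a nonempty subsurface with $\chi(C,P)=0$. Then $(C,P)$ is homotopy equivalent to a relative complex with equally many 1-cells and 2-cells. The determinant of its Fox matrix is the Reidemeister torsion $\tau(C,P)\in\mathbb Z[H_1(C)/\text{torsion}]$, which is multiplicative under gluing.

A *block* is a connected $C$ with the following boundary: two connected surfaces $G_-,G_+$ of the same genus $h\ge2$, and possibly some tori, each containing a curve of infinite order in $H_1(C)$. We orient $G_\pm$ to be homologous modulo the tori.

Spin$^c$ structures on a closed 4-manifold $Z$ form a torsor over $H_2(Z)$. So when $b^+(Z)>1$ we regard $SW_Z$ as an element of $\mathbb Z[H(Z)]$, defined up to units. A spin$^c$ structure is *extremal* on a surface $G$ of genus $h$ if $\langle c_1,G\rangle=2h-2$. We will use the following known results.

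**(A)** For $n\ge2$, the orientation-preserving diffeomorphisms of an elliptic Lefschetz fibration $E(n)\to S^2$ that take oriented fibers to oriented fibers induce every isometry of real spinor norm one of $\Lambda=F^\perp/F$. See [FL]; this rests on Ebeling's computation of monodromy groups [Eb]. These isometries act transitively on the primitive vectors of any given square [Ha, Proposition 2.4].

**(B)** Let $V$ be a compact connected oriented 4-manifold whose boundary is a nonempty union of products $S^1\times G_i$, with each $G_i$ oriented and of genus at least 2. There is an invariant $\Psi_V\in\mathbb Z[H(V)]$, defined up to units and natural under diffeomorphisms respecting these data. If $Z$ is closed, $b^+(Z)>1$, and $Z$ is cut along such products into pieces $V_j$, then the part of $SW_Z$ extremal on all the $G_i$ is $\doteq\prod_j\Psi_{V_j}$.

This is the gluing theorem of monopole Floer homology with local coefficients [KM1], [KM2, §§2.2–2.5]. The extremal Floer complex of $S^1\times G_i$ has a single generator [KM2, Lemma 2.2, Corollary 2.3], and $\Psi_V$ counts the monopoles asymptotic to these generators.

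**(C)** Let $Q$ be a compact connected oriented 3-manifold with $b_1(Q)\ge2$. Suppose its boundary is empty or consists of tori, each containing a curve of infinite order in $H_1(Q)$. Then $SW_{V(Q)}$ is the image of the Alexander polynomial $\Delta_Q$, that is, of the torsion of $Q$ [MT], [T2], [McT].

**(D)** On a symplectic 4-manifold with $b^+>1$, the canonical class has Seiberg–Witten invariant $\pm1$ and has maximal area among basic classes [T1].

**(E)** In a closed simply connected 4-manifold, homologous connected oriented surfaces of equal genus with simply connected complements are topologically isotopic [Bo], [Su].

## 3. Construction of the arcs

Let $K$ be a fibered knot of genus $g\ge1$. Its exterior $Y$ is the mapping torus of a diffeomorphism $\phi$ of the fiber $\Sigma$ that is the identity near $\partial\Sigma$. The map $\phi_*-1$ is invertible on $H_1(\Sigma;\mathbb Z)$.

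There is a nonseparating simple closed curve $\delta\subset\Sigma$ with
$$\phi_*\delta\cdot\delta\ne0.\tag{2}$$
Otherwise the quadratic form $\phi_*v\cdot v$ would vanish on primitive vectors, hence identically, and polarization would give $\phi_*=\phi_*^{-1}$. Then $(\phi_*-1)(\phi_*+1)=0$, so $\phi_*=-1$ and $\det(\phi_*-1)=4^g$, which is impossible.

Identify $\partial\Sigma$ with the boundary of a rectangle whose bottom side is $I$. Fix $r\ge1$ and mark $r$ points on the bottom and on the top. Choose disjoint arcs $c_1,\dots,c_r\subset\Sigma$ joining the bottom points to the top points by a cyclic permutation. We let $c_1$ pass over the other arcs on a handle with belt circle $\delta$. Thus $\delta$ meets $c_1$ once and misses the other arcs.

For $k\ge1$ let $c^k$ be the image of $c_1\cup\dots\cup c_r$ under the $k$-th power of the Dehn twist about $\delta$, placed in one fiber of $Y$. Put $Y_k=Y\setminus\nu c^k$, and let $P\subset\partial Y_k$ be the annulus $I\times S^1$ with $r$ holes.

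We will see that $H_1(Y_k)$ is freely generated by the meridian $x$ of $K$ over the left end of $I$ and the meridians $\mu_j$ of the upward oriented arcs. Let $\tau_k\in\mathbb Z[x^{\pm1},y^{\pm1}]$ be obtained from $\tau(Y_k,P)$ by setting all $\mu_j=y$.

**Proposition 3.1.** $\kappa(\tau_k)\to\infty$ *as* $k\to\infty$.

**Proof:** Fix free generators $e_1,\dots,e_{2g}$ of $\pi_1(\Sigma)$, based at the left end of $I$, and place them just above the fiber containing $c^k$. The copy of $e_i$ just below that fiber is
$$w_i=\Big(\prod_{o\in e_i\cap c^k}g_o\,\mu_{j(o)}^{\epsilon_o}\,g_o^{-1}\Big)e_i .$$
Here $\epsilon_o$ is the sign of the crossing $o$. The loop $g_o\in\pi_1(\Sigma)$ follows $e_i$ to $o$, runs back along the arc $c_{j(o)}$ to $I$, and returns along $I$.

Up to homotopy, $Y_k$ is obtained from $P$ by attaching the 1-cells $e_i$ and 2-cells with relations $x\phi(e_i)x^{-1}=w_i$. (Replacing $\phi$ by $\phi^{-1}$, if conventions require it, does not affect (2).) Since $\phi_*-1$ is invertible, these relations give the stated description of $H_1(Y_k)$. They also show that each $e_i$ maps to a power of $y$ with exponent $O(k)$.

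Let $W(y)=(\partial w_i/\partial e_l)$ and $\Phi(y)=(\partial\phi(e_i)/\partial e_l)$. Both matrices are invertible over $\mathbb Z[y^{\pm1}]$. Indeed $\phi$ is an automorphism, and $\{w_i,\mu_j\}$, like $\{e_i,\mu_j\}$, is a free basis for the group of a neighborhood of the fiber with $c^k$ removed. With $\Theta=W^{-1}\Phi$ we get
$$\tau_k\doteq\det(1-x\Theta)=1-f(y)\,x+\dots+y^dx^{2g},\qquad f=\mathrm{tr}\,\Theta,\quad y^d=\det\Theta .$$

We expand at $y=1$. We have $W(1)=1$, $\Phi(1)=\phi_*$ and $\Phi'(1)=O(k)$. Since
$$\partial(g_o\mu^{\epsilon}g_o^{-1})/\partial e_l=(1-y^{\epsilon})\,\partial g_o/\partial e_l,$$
the matrix $W'(1)$ sends $e_i$ to $-\sum_o\epsilon_o[g_o]+O(k)$.

Outside the twisting annulus there are boundedly many crossings, each with $[g_o]=O(k)$. Each passage of $e_i$ through the annulus contributes $k+O(1)$ crossings of equal sign. At the $\nu$-th of them along $c_1$ we have $[g_o]=\pm\nu\delta+O(1)$, with a sign independent of the passage. Therefore
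$$W'(1)=\pm\tfrac{k^2}{2}N+O(k),\qquad N(v)=(v\cdot\delta)\,\delta .$$
Now $\mathrm{tr}\,N=0$ and $\mathrm{tr}(N\phi_*)=\phi_*\delta\cdot\delta$. It follows that
$$d=\mathrm{tr}\big(\Theta'(1)\Theta(1)^{-1}\big)=O(k),\qquad f'(1)=\pm\tfrac{k^2}{2}\,\phi_*\delta\cdot\delta+O(k).$$

Write $f=\sum_m f_my^m$. If $f_m\ne0$, the support of $\tau_k$ contains $(0,0)$, $(1,m)$ and $(2g,d)$. Since $f(1)=\mathrm{tr}\,\phi_*$ is independent of $k$,
$$\kappa(\tau_k)\ge\Big|\sum_m f_m(2gm-d)\Big|=|2gf'(1)-d\,f(1)|=gk^2\,|\phi_*\delta\cdot\delta|+O(k).$$
This tends to infinity by (2). *Q.e.d.*

## 4. Construction of the symplectic manifolds

Let $\pi:E(n)\to S^2$ be an elliptic Lefschetz fibration. Let $B\subset S^2$ be the complement of $12n$ disjoint discs, one around each critical value. Put $\mathbb T=\mathbb R^2/\mathbb Z^2$, with coordinates $(\theta,t)$.

A symplectic form on $E(n)$ is *flat* if $\pi^{-1}(B)$ has local trivializations with fiber $\mathbb T$, related by constant affine maps, in which the form is $d\theta\wedge dt+\rho$ for an area form $\rho$ on $B$. In particular $\omega(F)=1$. The form is *standard* if, for a chosen rectangle $D\subset B$, the area of $B\setminus D$ exceeds $4s_0^2$. Here $s_0$ is the universal constant of Lemma 5.1.

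To form $E(n)_K$, replace $\pi^{-1}(D)=S^1_\theta\times(S^1_t\times D)$ by $S^1_\theta\times Y$, with $t$ the fibration of $Y$ [FS1]. The symplectic form extends as $d\theta\wedge dt+\rho_Y$, where $\rho_Y$ comes from a $\phi$-invariant area form on $\Sigma$. These are the *standard* forms on $E(n)_K$. For them, $S^1\times c$ is lagrangian whenever $c$ lies in a fiber of $Y$.

Collapsing $Y$ to a solid torus identifies the homology of $E(n)_K$ with that of $E(n)$, and preserves areas on $F^\perp$. The canonical class is $(n-2+2g)F$, with $g=0$ for $E(n)$ itself. So in both theorems the condition $c_1(A)=0$ means $A\cdot F=0$.

**Lemma 4.1.** *Let $\omega_0$ be a Kähler form on $E(n)$, scaled so that $\omega_0(F)=1$. For large $\lambda$, the form $\omega_0+\lambda\pi^*\rho$ is isotopic to a standard form.*

**Proof:** Enlarge $B$ slightly to $B_1$, which retracts to a wedge of circles. Symplectic parallel transport around each circle is Hamiltonian isotopic to an affine map of the fiber. Hence $\pi^{-1}(B_1)$ can be identified with a flat affine bundle whose closed form $\Omega$, locally $d\theta\wedge dt$, agrees with $\omega_0$ on fibers and satisfies $\omega_0-\Omega=d\zeta$ for some 1-form $\zeta$.

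Let $\chi$ be a function on the base, supported in $B_1$ and equal to 1 on $B$. The cohomologous forms
$$\omega_0-s\,d(\chi\zeta)+\lambda\pi^*\rho,\qquad 0\le s\le1,$$
are Kähler near the singular fibers and agree with $\omega_0$ on all fibers. So for large $\lambda$ they are all symplectic, and the last one is standard. Apply Moser's theorem. *Q.e.d.*

**Curves in the base.** The monodromy of $\pi$ factors as $(t_at_b)^{6n}$, where $t_a,t_b$ are the Dehn twists about a basis $a,b$ of $H_1(\mathbb T)$. Group the critical values into discs $\Delta_1,\dots,\Delta_{2n}$, each with monodromy $(t_at_b)^3=-1$. Outside these discs, $a$ and $b$ are defined up to sign. Choose the following curves.

* A simple loop $\ell$ with $\Delta_1,\Delta_2$ on its *south* side and the other discs on its north side. The preimage of the south side is $E^\circ$.
* A simple loop $\gamma_1$ crossing $\ell$ twice and separating $\Delta_1\cup\Delta_3$ from the other discs.
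* An arc $\beta$ south of $\ell$, crossing $\gamma_1$ once and joining critical values $v_1\in\Delta_1$ and $v_2\in\Delta_2$, both with vanishing cycle $b$ along $\beta$.
* An arc $\beta'\subset\Delta_2$ from $v_2$ to another critical value with vanishing cycle $b$, meeting $\beta$ only at $v_2$.
* The image $\gamma_2$ of $\gamma_1$ under the half twist about $\beta$.

We draw $\gamma_2$ so that it coincides with $\gamma_1$ away from $\beta$. Near $\beta$ it passes around $v_1$, crosses $\gamma_1$ once, and passes around $v_2$. It then crosses $\beta'$ once.

The loops $\ell,\gamma_1,\gamma_2$ have trivial monodromy on $H_1(\mathbb T)$. Let $T_i$ be the torus obtained by transporting $a$ around $\gamma_i$, with the same orientation over the common arc. Let $G_0$ be obtained by transporting $b$ around $\ell$. These tori have the following properties.

1. $T_1^2=T_2^2=0$ and $T_1\cdot T_2=1$. At the crossing the two cycles are $a$ and $a\pm b$, so $T_1\cdot T_2=\pm1$. The sign is positive because $T_1-T_2$ is supported in $E^\circ$, whose intersection form is negative semidefinite.
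2. $G_0$ meets each $T_i$ in two points of the same sign. Indeed $\gamma_i$ crosses $\ell$ in opposite directions at the two points, while the monodromy of $\Delta_1$ turns $a$ into $-a$. We orient $G_0$ to make the signs positive.
3. The matching sphere over $\beta$ meets $T_1$ once. The matching sphere over $\beta'$ meets $T_2$ once and misses $T_1$.

**The neck.** For Theorem 1.1, let $U=\ell\times[0,1]$ be a thin collar on the north side of $\ell$. It meets $\gamma_1$ in two vertical arcs.

For Theorem 1.2, let $U$ be a larger collar containing discs $D_1\supset\Delta_5\cup\Delta_6$ and $D_2\supset\Delta_7\cup\Delta_8$, and no other critical values. Choose its coordinates so that $\gamma_1\cap U$ is again two vertical arcs, disjoint from $D_1\cup D_2$, with $D_2$ directly above $D_1$. Each $\pi^{-1}(D_i)$ is a copy of $E^\circ$.

In this second case we modify the curves according to an integer $k\ge1$. The first vertical arc, common to $\gamma_1$ and $\gamma_2$, is made to wind $k$ times around $U$ at heights between $D_1$ and $D_2$, and $-k$ times above $D_2$. It stays monotone in the height. At every new crossing the two branches carry the cycles $a$ and $-a$, so properties 1–3 persist.

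Now let $A\ne0$ be admissible. Its image in $\Lambda$ is nonzero, because $\omega(F)\neq0$. The vectors $T_1$ and $mT_1+T_2$, $m\geq 1$, are primitive and realize all even squares $\geq0$. By (A), we can move the whole configuration by a fiber-preserving diffeomorphism so that
$$A\equiv pT_1+qT_2\pmod F,\tag{3}$$
with $p,q\ge1$ if $A^2>0$, and with $p\geq1$, $q=0$ if $A^2=0$. If $A$ is primitive modulo $F$, we have $q=1$ or $(p,q)=(1,0)$. For Theorem 1.2 this is done separately for each $k$. The symplectic form is not moved.

Finally we isotope the configuration so that the loops lie in $B$, as does $U$ outside the discs $D_i$. For Theorem 1.1 we also arrange that $D$ is a rectangle running across $U$ along the first vertical arc, and that $a$ is the $\theta$-circle over $D$. This is possible because the monodromy surjects onto $SL_2(\mathbb Z)$.

## 5. Infinitely many lagrangian surfaces

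Parallel transport of a straight circle in $\mathbb T$ along a path in $B$ sweeps out a lagrangian cylinder, which we call a *tube*. Tubes over the same path are disjoint if their circles are parallel and distinct. The position of a circle among its parallels is its *level*.

We join tubes using a holomorphic curve in $(\mathbb C^*)^2$, a device familiar from tropical constructions of lagrangians [Mi].

**Lemma 5.1.** *There is $s_0>0$ with the following property. For all $p,q\ge1$ and $\alpha,\xi,\eta\in\mathbb R/\mathbb Z$, the manifold $(\mathbb T\times[-s_0,s_0]^2,\ d\theta\wedge dt+du\wedge ds)$ contains a connected oriented lagrangian surface whose ends are tubes with circles*

* *$\{pt=\xi\}$ on the left and $\{pt=\xi+\alpha\}$ on the right,*
* *$\{q\theta=\eta\}$ on the top and $\{q\theta=\eta-\alpha\}$ on the bottom.*

*The ends are oriented like those of $p$ horizontal and $q$ vertical tubes crossing positively.*

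**Proof:** Put $z=e^{2\pi(s+i\theta)}$ and $w=e^{2\pi(u+it)}$. The symplectic form is a multiple of $\mathrm{Re}(d\log z\wedge d\log w)$, so holomorphic curves are lagrangian. Consider the curve
$$z=\frac{w-2}{w-e^{2\pi i\alpha}} .$$
Its four ends are asymptotic to tubes with circles $t=0$, $t=\alpha$, $\theta=0$ and $\theta=-\alpha$. Each end is the graph over its tube of an exponentially decaying closed 1-form, which is therefore exact. Cutting off the primitives makes the ends equal to the tubes outside a square. By compactness, the square can be taken independent of $\alpha$.

Translate the surface in $\mathbb T$ to introduce $\xi$ and $\eta$. Then take its preimage under the covering
$$(\theta,t,s,u)\mapsto(q\theta,pt,qs,pu),$$
which multiplies the symplectic form by $pq$. The preimage is cylindrical outside the same square. It is connected because the first homology of the curve surjects onto $H_1(\mathbb T)$. *Q.e.d.*

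**Lemma 5.2.** *Let $A\neq0$ be admissible and as in (3).*

*(a) If $A^2>0$, then $A$ is represented in $E(n)$ by a lagrangian surface made of the piece in Lemma 5.1, $p$ tubes over $\gamma_1$, and $q$ tubes over $\gamma_2$.*

*(b) If $A^2=0$, there is a divisor $r$ of $p$ and a lagrangian torus in the class $A/r$ which is a tube running $p/r$ times around $\gamma_1$.*

**Proof:** (a) Embed the square of Lemma 5.1 in $B\setminus D$, preserving area. Isotope the configuration so that $\gamma_1$ and $\gamma_2$ cross in the square, ending at the ends of that piece, and so that $U$ and $\beta'$ avoid the square. By property 1, we can choose fiber coordinates over the square in which the two transported cycles and their orientations match those of the lemma.

The holonomy around each $\gamma_i$ is a translation. Choose $\alpha$ so that the holonomy around $\gamma_1$ matches the right circles with the left circles, and join them by $p$ tubes.

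Next transport the $q$ top circles around $\gamma_2$. They arrive displaced from the bottom circles by some $\epsilon$ with $0\le\epsilon<1/q$. Closing up with $q$ annuli in a fiber gives a cycle of area $\pm q\epsilon$. This cycle is congruent to $A$ modulo $F$, since it carries the same fiber cycles as $pT_1+qT_2$ over each edge of $\gamma_1\cup\gamma_2$. Its area is therefore an integer, so $\epsilon=0$. The surface thus closes up. It has area zero, so its class is exactly $A$.

It remains to make it embedded. Over the common part of $\gamma_1$ and $\gamma_2$, the levels of the two families of tubes move independently with $\xi$ and $\eta$. At the extra crossings present for Theorem 1.2, the levels on the two branches of one family move in opposite directions, because the branches carry $a$ and $-a$. A generic choice of $\xi,\eta$ makes all the tubes disjoint.

(b) Suppose the holonomy around $\gamma_1$ shifts levels by $\alpha$. Closing up with an annulus in a fiber shows that $\omega(T_1)\equiv\pm\alpha$ modulo 1. Hence $p\alpha=0$ in $\mathbb R/\mathbb Z$. Let $p/r$ be the order of $\alpha$. A tube at a generic level closes up to an embedded torus after $p/r$ turns. Its class, multiplied by $r$, has area zero and is congruent to $A$ modulo $F$, so it equals $A$. *Q.e.d.*

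We now define the surfaces $L_k$, writing $X$ for the ambient manifold.

*For Theorem 1.2,* $L_k$ is the surface given by Lemma 5.2 for the $k$-th configuration. In case (b) the class $A$ is primitive, so $r=1$.

*For Theorem 1.1,* start in case (a) with the surface of Lemma 5.2, and put $r=1$. In case (b) start with $r$ copies of the torus, at the same levels, over parallel copies of $\gamma_1$. In either case select $r$ tubes over $D$ that share a level. Move the other tubes sideways off $D$, each within its own level. Then perform the knot surgery, and replace the selected tubes by $S^1\times c^k\subset S^1\times Y$.

The result $L_k$ is lagrangian. It is connected because $c^k$ permutes the $r$ tubes cyclically. Since $H_2(S^1\times Y)=\mathbb ZF$, its class is congruent to $A$ modulo $F$, and hence equals $A$.

In both theorems, if $A$ is primitive modulo $F$, one of the spheres in property 3 meets $L_k$ transversally in one point. In that case $X\setminus L_k$ is simply connected.

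**The closed manifolds.** If $L=L_k$ is a torus, put $Z_k=X\#_{L=F}E(1)$. If $L^2>0$, blow up $L^2$ points of $L$ to get $(X',L')$, and choose a framing of $L'$. Let $Z_k$ be the union of two copies of $X'\setminus\nu L'$, glued by reflecting each normal circle in the axis given by the framing.

**Lemma 5.3.** *The diffeomorphism type of $Z_k$ depends only on the equivalence class of $L_k$. Moreover $Z_k$ is simply connected and symplectic, and $b^+(Z_k)>1$.*

**Proof:** Diffeomorphisms of $X$ preserve orientation, since the signature is nonzero. For tori the first claim now follows from the extension property of $E^\circ$. For $L^2>0$ it suffices to show that diffeomorphisms of $(X',L')$ act transitively on framings.

Push a blow-up point once around a simple closed curve $e\subset L$. In a neighborhood $S^1\times[-1,1]\times D^2$ of $e$, this is done by rotating the $S^1$ factor through an angle that is $2\pi$ near $e$ and $0$ near the boundary. The resulting diffeomorphism acts on $L'$ by opposite Dehn twists about two curves parallel to $e$, one on each side of the blow-up point. It preserves the product framing away from that point. Any framing of $L'$ has winding numbers along these two curves, relative to the product framing, that differ by one. So the diffeomorphism changes every framing by $\pm PD[e]$. These classes generate $H^1(L')$, which proves transitivity.

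The exteriors $E^\circ$ and $X'\setminus\nu L'$ are simply connected, and $\pi_1(X\setminus L)$ is normally generated by a meridian. Hence $\pi_1(Z_k)=1$. Since $A\ne0$, a perturbation of $\omega$ makes $L$ symplectic, so $Z_k$ is a symplectic sum [Go]. Additivity of Euler characteristic and signature gives $b^+(Z_k)>1$. *Q.e.d.*

**Proposition 5.4.** *There is a block $C_k$ and a decomposition $Z_k=Z_-\cup V(C_k)\cup Z_+$ along $S^1\times G_\pm$ with the following properties.*

*(i) The canonical class of $Z_k$ is extremal on $G_\pm$.*

*(ii) The torsion $\tau(C_k,G_-)$ is nonzero and is supported on the image of $H_1(G_-)$.*

*(iii) Its image in $\mathbb Z[H(Z_k)]$ is divisible by $\tau_k(x,y)$ for Theorem 1.1, and by $(1-x)(1-xy^k)$ for Theorem 1.2. Here $x,y\in H(Z_k)$ are linearly independent.*

**Proof:** Over $U$, translation in the direction $a$ defines a circle action, away from the pieces $\pi^{-1}(D_i)$. It exhibits that part of $X$ as the product of $S^1$ and a 3-manifold. The surface $L_k$ meets it in $S^1$ times $m=2(p+q)$ arcs running from bottom to top. Let $C^\circ$ be the exterior of these arcs. Its bottom and top are copies of $G_0$ with $m$ holes, and $G_0\cdot L_k=m$ by property 2.

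*The block when $A^2>0$.* Put the blow-up points south of $\ell$. North of $\ell$ the surface consists of $p+q$ tubes, which we frame invariantly. The rest of $L'$ is connected and $(L')^2=0$, so this framing extends to all of $L'$. With this framing, the two copies of $C^\circ$ glue along their vertical annuli to form a block $C_k$ with $2h-2=2m$.

*The block when $A^2=0$.* Use coordinates $(\theta,\sigma,\mu)$ on $\partial\nu L_k$, along the transported circle, the length of the tube, and the meridian. The tube crosses $U$ alternately upward and downward. By property 2, the circle action over $U$ restricts on these crossings alternately to $\partial_\theta$ and $-\partial_\theta$. We can therefore choose $\sigma$ so that the crossings occupy $\pm I_1,\dots,\pm I_p$, for disjoint intervals $I_j\subset(0,\frac12)$, with the height in $U$ an even function of $\sigma$.

The manifold $E^\circ$ is the resolution of $(T^3\times[-1,1])/\pm1$. By the extension property we may glue it in so that its coordinates on $T^3\times\{1\}$ are $(\theta,\sigma,\mu)$. The subset $\{\sigma\in I_j\}\times[-1,1]$ embeds in $E^\circ$ as $S^1\times(\text{annulus})\times I_j$. It meets the boundary in the two crossings $\pm I_j$, with matching circle actions. Adding these $p$ products to $C^\circ$ gives a block $C_k$ with $2h-2=m$.

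In both cases the hypersurfaces $S^1\times G_\pm$ are connected. They are orientable and separating because $Z_k$ is simply connected.

*(i)* Suppose a surface in the symplectic sum of $(X_1,L_1)$ and $(X_2,L_2)$ is formed by joining surfaces $B_j\subset X_j$. The canonical class evaluates on it as $\sum_j(K_{X_j}+L_j)\cdot B_j$. Each copy of $G_0$ contributes $m$, since $G_0\cdot F=0$. The summand $E(1)$ contributes zero, since $K_{E(1)}=-F$. The total is $2h-2$ in both cases.

*(ii) and (iii).* The torsion of $C_k$ is the product of the torsions of one or two copies of $C^\circ$, since product pieces contribute 1.

For Theorem 1.1, $C^\circ$ is the union of $Y_k$ and a product. So $H_1(G_-)\to H_1(C_k)$ is an isomorphism, and the torsion has augmentation $\pm1$ and has $\tau(Y_k,P)$ as a factor. The class $x$ gives an elliptic fiber. The meridians $\mu_j$ all give the same rim torus $y$.

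For Theorem 1.2, the $m$ arcs form a braid. Hence $C^\circ$ is a product with neighborhoods of two curves $b_1,b_2$ removed, where $b_i$ is the $b$-circle over the center of $D_i$ and lies in a level surface. Removing such a curve adds a meridional 1-cell and a commutator 2-cell, so it contributes the factor $1-[b_i]$. Put $x=[b_1]$. The annulus over a vertical segment from $D_1$ to $D_2$ crosses each of the $p+q$ winding strands $k$ times with constant sign. Thus $[b_2]=xy^k$, where $y$ is the sum of the suitably oriented meridians of those strands. Both classes come from $G_-$.

In either case $x$ maps to $F\neq0$ in $H_2(X)$, while $y$ maps to zero there. The class $y$ consists of rim tori over a curve in $L_k$. That curve is homologically essential, because a loop in $L_k$ running a positive number of times around $\gamma_1$ meets it with constant sign. Since $H_3(X)=0$, the class $y$ has infinite order in the second homology of the exterior. By (1), this group injects rationally into $H_2(Z_k)$, as the other summand has $b_1=0$. So $x$ and $y$ are independent. *Q.e.d.*

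## 6. Proof of the main theorems

It remains to relate the torsion of a block to the Seiberg–Witten polynomial. Since $V(C)$ need not be a homology cobordism, we evaluate its invariant in a double.

**Lemma 6.1.** *Let $C$ be a block whose torsion $\tau=\tau(C,G_-)$ is nonzero and supported on the image of $H_1(G_-)$. Let $Z=Z_-\cup V(C)\cup Z_+$ be closed with $b^+(Z)>1$, and let $S$ be the part of $SW_Z$ extremal on $G_\pm$. Then $\tau$ divides $S\bar S$.*

**Proof:** Let $C'$ be the mirror image of $C$, and let $Q=C\cup C'$ be glued along $G_-\sqcup G_+$. Write $V=V(C)$ and $V'=V(C')$. Exchanging $C$ with $C'$ while reflecting $S^1$ gives an orientation-preserving involution $\iota$ of $V(Q)=V\cup V'$. It preserves the oriented surfaces $G_\pm$ and acts as $-1$ on the image of $H_1(G_-)$. By naturality, $\Psi_{V'}\doteq\iota\Psi_V$.

Every class in $H^1(V';\mathbb Q)$ extends to $V(Q)$: reflect its $C'$ component and keep its $S^1$ component. By (1), the map $H(V)\to H(V(Q))$ is therefore injective. Also by (1), $H_1(Q;\mathbb Q)$ injects into $H_2(V(Q);\mathbb Q)$. Its image is isotropic of dimension at least $2h$, so $b^+(V(Q))>1$.

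Let $Q_0$ be $Q$ cut open along $G_-$, with inclusions $i_0,i_1:G_-\to Q_0$. The twisted chain complex of $Q$ is the cone of
$$i_0-z\,i_1:C_*(G_-)\to C_*(Q_0),$$
where $z$ is the class of a loop dual to $G_-$. At $z=0$ its torsion is
$$\tau(Q_0,i_0G_-)=\tau(C,G_-)\,\tau(C',G_+).$$
This is nonzero, because $\tau(C,G_+)\doteq\bar\tau$ by duality and $Q$ retracts to $C$. As $z\to\infty$, the torsion is asymptotic to $z^{2h-2}\tau(Q_0,i_1G_-)$, which is likewise nonzero. Thus $\Delta_Q$ has breadth $2h-2$ in $z$, and one of its extreme coefficients is divisible by $\tau$.

By (C) and conjugation symmetry, the two extreme coefficients are conjugate, and they are the parts of $SW_{V(Q)}$ with $\langle c_1,G_-\rangle=\pm(2h-2)$. Basic classes take the same value on $G_-$ and $G_+$, by the adjunction inequality, since these surfaces differ by tori of square zero. So (B) shows that $\tau$ or $\bar\tau$ divides $\Psi_V\cdot\iota\Psi_V$.

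The conclusion of the lemma is invariant under conjugation, so assume the first alternative. By unique factorization, $\tau=\tau'\tau''$ with $\tau'\mid\Psi_V$ and $\tau''\mid\iota\Psi_V$. Up to a unit, $\tau''$ is supported in the rational span of $H_1(G_-)$, on which $\iota=-1$. Hence $\overline{\tau''}\mid\Psi_V$, and so $\tau\mid\Psi_V\overline{\Psi_V}$.

This divisibility already holds in $\mathbb Z[H(V)]$, because $H(V)$ injects into $H(V(Q))$. Push it forward to $Z$, where (B) gives $S\doteq\Psi_{Z_-}\Psi_V\Psi_{Z_+}$. *Q.e.d.*

**Proof of Theorems 1.1 and 1.2:** For Theorem 1.2 we may assume by Lemma 4.1 that the form is standard.

The case $A=0$ occurs only in Theorem 1.1, and it follows from [FS2, Theorem 1.1(a)]. That result gives infinitely many pairwise inequivalent nullhomologous tori $S^1\times c$ in $E(n)_K$, with $c$ a closed curve in $\Sigma$. They are lagrangian for every standard form.

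Let $A\ne0$, and consider the lagrangian surfaces $L_k$ of Section 5, all in the class $A$. Let $S_k$ be the part of $SW_{Z_k}$ extremal on $G_\pm$. It is nonzero by (D) and Proposition 5.4(i). By Proposition 5.4 and Lemma 6.1, $S_k\bar S_k$ has a divisor $f_k$ equal to $\tau_k(x,y)$ or to $(1-x)(1-xy^k)$, with $x$ and $y$ independent.

In the first case $\kappa(f_k)\to\infty$ by Proposition 3.1. In the second case $\kappa(f_k)\ge k$, since the support contains $1$, $x$ and $xy^k$.

For a fixed manifold $Z$, the polynomial $SW_Z$ has finitely many nonzero partial sums $S$, and each $S\bar S$ has finitely many divisors up to units. So $\kappa$ is bounded on these divisors. Consequently each diffeomorphism type occurs only finitely often among the $Z_k$. By Lemma 5.3, infinitely many of the $L_k$ are pairwise inequivalent.

If $A$ is primitive modulo $F$, the $L_k$ have simply connected complements, and they are topologically isotopic by (E). *Q.e.d.*

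## References

[Au] D. Auckly, *Topologically knotted Lagrangians in simply connected four-manifolds*, Proc. Amer. Math. Soc. 133 (2005).

[Bo] S. Boyer, *Realization of simply-connected 4-manifolds with a given boundary*, Comment. Math. Helv. 68 (1993).

[CD] L. Côté, G. Dimitroglou Rizell, *Linking of Lagrangian tori and embedding obstructions in symplectic 4-manifolds*, arXiv:1909.04753.

[Eb] W. Ebeling, *An arithmetic characterisation of the symmetric monodromy groups of singularities*, Invent. Math. 77 (1984).

[EMP] T. Etgü, D. McKinnon, B. D. Park, *Lagrangian tori in homotopy elliptic surfaces*, Trans. Amer. Math. Soc. 357 (2005).

[EP] Y. Eliashberg, L. Polterovich, *The problem of Lagrangian knots in four-manifolds*, in Geometric Topology (Athens, GA, 1993), AMS, 1997.

[EV] M. Entov, M. Verbitsky, *Rigidity of Lagrangian embeddings into symplectic tori and K3 surfaces*, arXiv:2105.05971.

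[FL] B. Farb, E. Looijenga, *The smooth Mordell–Weil group and mapping class groups of elliptic surfaces*, arXiv:2403.15960.

[FS1] R. Fintushel, R. Stern, *Knots, links, and 4-manifolds*, Invent. Math. 134 (1998).

[FS2] R. Fintushel, R. Stern, *Invariants for Lagrangian tori*, Geom. Topol. 8 (2004).

[FS3] R. Fintushel, R. Stern, *Surfaces in 4-manifolds*, Math. Res. Lett. 4 (1997).

[Go] R. Gompf, *A new construction of symplectic manifolds*, Ann. of Math. 142 (1995).

[GS] R. Gompf, A. Stipsicz, *4-Manifolds and Kirby Calculus*, AMS, 1999.

[Ha] M. J. D. Hamilton, *The minimal genus problem for elliptic surfaces*, arXiv:1206.1260.

[HI] R. Hind, A. Ivrii, *Isotopies of high genus Lagrangian surfaces*, arXiv:math/0602475.

[KLW] P. Kirk, C. Livingston, Z. Wang, *The Gassner representation for string links*, Commun. Contemp. Math. 3 (2001).

[KM1] P. Kronheimer, T. Mrowka, *Monopoles and Three-Manifolds*, Cambridge Univ. Press, 2007.

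[KM2] P. Kronheimer, T. Mrowka, *Knots, sutures, and excision*, J. Differential Geom. 84 (2010).

[McT] C. McMullen, C. Taubes, *4-manifolds with inequivalent symplectic forms and 3-manifolds with inequivalent fibrations*, Math. Res. Lett. 6 (1999).

[Mi] G. Mikhalkin, *Examples of tropical-to-Lagrangian correspondence*, Eur. J. Math. 5 (2019).

[MT] G. Meng, C. Taubes, *SW = Milnor torsion*, Math. Res. Lett. 3 (1996).

[PPV] B. D. Park, M. Poddar, S. Vidussi, *Homologous non-isotopic symplectic surfaces of higher genus*, arXiv:math/0601748.

[Su] N. Sunukjian, *Surfaces in 4-manifolds: concordance, isotopy, and surgery*, Int. Math. Res. Not. (2015).

[T1] C. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994); *More constraints on symplectic forms from Seiberg–Witten invariants*, ibid. 2 (1995).

[T2] C. Taubes, *The Seiberg–Witten invariants and 4-manifolds with essential tori*, Geom. Topol. 5 (2001).

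[V] S. Vidussi, *Lagrangian surfaces in a fixed homology class: existence of knotted Lagrangian tori*, J. Differential Geom. 74 (2006).
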